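\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\lieW}{\mathfrak{W}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\saw}{\mathsf{b}}
\newcommand{\rrat}{r_c^{\mathrm{rat}}}
\newcommand{\Xell}{X^{\mathrm{ell}}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
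\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\PGL}{\mathsf{PGL}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}

\begin{document}

\title[Rational degenerations of elliptic solutions of CYBE]{Simple vector bundles on Weierstra\ss{} cubics and rational degenerations of elliptic solutions of CYBE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple vector bundles of rank $n$ on smooth, nodal and cuspidal cubics give a chain of three solutions of the classical Yang--Baxter equation, each degenerating to the next. We show that the elliptic solutions have finitely many non--elliptic degenerations if and only if $n\le5$. In this range we describe all of them, and all arise through the chain. For $n\ge8$ the chain misses a whole divisor of rational degenerations. Explicit examples of these remember the $j$--invariant of the elliptic curve.
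\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\lieg=\mathfrak{sl}_n(\CC)$, $n\ge2$, and let $\gamma\in\lieg\otimes\lieg$ be the Casimir element of the trace form. We consider skew--symmetric solutions of the classical Yang--Baxter equation (CYBE)
$$
[r^{12}(x_1,x_2),r^{13}(x_1,x_3)]+[r^{13}(x_1,x_3),r^{23}(x_2,x_3)]+[r^{12}(x_1,x_2),r^{23}(x_2,x_3)]=0,
$$
written in a coordinate in which
$$
r(x,y)=\frac{\gamma}{y-x}+p(x,y),\qquad p\in(\lieg\otimes\lieg)[[x,y]].
$$
Two solutions are \emph{equivalent} if they differ by a gauge transformation, i.e.~a $\CC[[z]]$--linear automorphism of $\lieg[[z]]$, and a rescaling $r\mapsto\rho\,r(\rho x,\rho y)$. A \emph{degeneration} of a set of solutions is a coefficientwise limit of solutions equivalent to members of that set.

Fix coprime integers $0<d<n$ and put $c=n-d$. A simple vector bundle of rank $n$ and degree $d$ on a Weierstra\ss{} cubic $E$ is unique up to a twist by a line bundle. It defines a solution $r_E$, the \emph{geometric $r$--matrix}, which depends only on $d$ modulo $n$ \cite{P2,BK,BG}. Smooth cubics give Belavin's elliptic solutions \cite{Bel}, and the cuspidal cubic gives a distinguished rational solution $\rrat$ \cite{BH}. Burban, Galinat and Stolin \cite[Theorems A and B]{BGS} identified the solution of the nodal cubic with an explicit quasi--trigonometric solution $r_c$. They obtained the chain of degenerations
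\begin{equation}\label{E:chain}
\mbox{elliptic solutions of type }(n,d)\ \rightsquigarrow\ r_c\ \rightsquigarrow\ \rrat.
\end{equation}

It is now known that every trigonometric solution comes from a sheaf of Lie algebras on the nodal cubic \cite{AB,P4}, and the quasi--trigonometric solutions have been classified \cite{AM}. Solutions attached to cycles of projective lines were computed in \cite{P3}, and particular rational limits of elliptic solutions in \cite{Sm,LOZ2}. These works do not determine how many rational degenerations there are, or whether all of them are reached through (\ref{E:chain}). These two questions are the subject of this paper.

After a choice of gauge, the degenerations of the elliptic solutions of type $(n,d)$ form an irreducible affine variety $X=X_{(n,d)}$ of dimension $n^2+1$; see Section \ref{S:variety}.

\smallskip\noindent
\textbf{Theorem A}.
\begin{enumerate}
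\item Up to equivalence, $r_c$ and $\rrat$ are the only non--elliptic points of $X$ with finite stabilizer in $\PGL_n(\CC)$.
\item Let $n\le5$. Then $X$ contains only finitely many non--elliptic solutions up to equivalence. Each of them is a degeneration of $r_c$, and each rational one is a degeneration of $\rrat$. Up to replacing $\CC^n$ by its dual, $X$ is the following $\PGL_n(\CC)$--variety.
\begin{center}
\begin{tabular}{l|l}
$n=2$ & binary quartics\\
$n=3$ & ternary cubics\\
$n=4$ & the cone over $\Gr(2,S^2\CC^4)$\\
$n=5$, $d=2,3$ & the cone over $\Gr(5,\wedge^2\CC^5)$\\
$n=5$, $d=1,4$ & the image of the Pfaffian covariant (\ref{E:Theta})
\end{tabular}
\end{center}
\item If $n\ge6$, then $r_c$ has infinitely many pairwise inequivalent rational degenerations.
\end{enumerate}

\smallskip\noindent
\textbf{Example}. The six classical types of solutions for $\mathfrak{sl}_2(\CC)$ correspond to the zero quartic and the five patterns of root multiplicities. The chain (\ref{E:chain}) reads $(1,1,1,1)\rightsquigarrow(2,1,1)\rightsquigarrow(3,1)$.

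\smallskip
The rational locus of $X$ is given by two equations $g_2=g_3=0$. One might therefore expect it to have codimension two, and to consist of degenerations of $\rrat$, for every $n$. This is false.

\smallskip\noindent
\textbf{Theorem B}. Let $n\ge8$, or $n=7$ and $d\ne1,6$. Then $X$ contains a divisor $D$ of rational solutions, which depend on at least $3n-8$ parameters up to equivalence. A general $r\in D$ is not a degeneration of $r_c$ or of $\rrat$, and it is not a limit of trigonometric solutions from $X$. Every sequence of elliptic solutions in $X$ converging to $r$ has bounded $j$--invariants.

\smallskip
In most cases we have a formula for these solutions. Let $\zeta$ be the Weierstra\ss{} zeta function of $E$, which is trigonometric or rational if $E$ is singular. For $\lambda\in\CC^n$ and a subspace $B\subset\CC^n$ of dimension $d$, put
\begin{equation}\label{E:beta}
\begin{gathered}
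\Sigma_B=\bigl\{\eta\in\Mat_n(\CC)\ \big|\ \mathsf{Im}(\eta)\subseteq B\subseteq\mathsf{Ker}(\eta),\ \ \eta_{11}=\dots=\eta_{nn}=0\bigr\},\\
\beta(\eta,\eta')=\sum_{i\ne j}\zeta(\lambda_i-\lambda_j)\,\eta_{ij}\eta'_{ji}.
\end{gathered}
\end{equation}
Thus $\beta$ is a skew form on an abelian subalgebra of $\lieg$, a datum of the kind used in Stolin's theory of rational solutions \cite{St}.

\smallskip\noindent
\textbf{Theorem C}. For any $E$ and general $(B,\lambda)$, the form $\beta$ is non--degenerate and
\begin{equation}\label{E:explicit}
r(x,y)=\frac{\gamma}{y-x}+\beta^{-1},\qquad\beta^{-1}\in\wedge^2\Sigma_B,
\end{equation}
is a degeneration of $r_E$. If $c,d\ge3$, then as $(E,B,\lambda)$ varies, the conjugates of these solutions are dense in a divisor as in Theorem B, with $cd+1$ parameters. In this case, for general $(E,B,\lambda)$, the $j$--invariants of \emph{every} sequence of elliptic solutions in $X$ converging to (\ref{E:explicit}) tend to $j(E)$.

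\smallskip
The finiteness question is thus settled for all $(n,d)$. Whether (\ref{E:chain}) accounts for all degenerations is settled except when $n\in\{6,7\}$ and $d\equiv\pm1$. We could not decide these cases.

Several of our tools come from the theory of Feigin--Odesskii brackets, which are closely related to the constant term of $r_E$. For $d=1$, Fisher \cite{F2} proposed to study the space of the corresponding tensors, and expressed them through genus one models for $n\le5$; see also \cite{P5}. The role of $\wedge^5(\wedge^2\CC^5)$ was found in \cite{MP}. Poisson structures on Grassmannians, whose values at a point are the model for our limits, appear in \cite{P1}. Hua and Polishchuk \cite{HP} recover $E$ from a whole Feigin--Odesskii bracket. The use of Hecke modifications follows \cite{LOZ1}, and triple sums of zeta functions serve as coordinates on moduli of pointed curves in \cite{LP}.

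\section{The variety of degenerations of elliptic solutions}\label{S:variety}

\noindent
Put $V=\CC^n$ and $G=\PGL(V)$. We identify $a\otimes b\in\lieg\otimes\lieg$ with the operator $\xi\mapsto\tr(a\xi)b$. Let $\mu(r)\in\lieg[[x]]$ be the image of $p(x,x)$ under the Lie bracket. We call $r$ \emph{normalized} if $\mu(r)=0$. If $\phi$ is a gauge transformation and $\phi'\phi^{-1}=\ad\xi$, then
\begin{equation}\label{E:mu}
\mu(\phi\cdot r)=\phi\bigl(\mu(r)\bigr)-2n\xi.
\end{equation}
So there is a unique $\phi$ with $\phi(0)=1$ which normalizes $r$, and its coefficients are polynomials in those of $r$. Moreover, a gauge transformation between normalized solutions is constant.

Let $E=\CC/\Lambda$ have origin $o$, and let $\kP$ be a simple bundle of rank $n$ and degree $d$. The pull--back of $\mathit{Ad}(\kP)$ to $\CC$ has a trivialization in which $\Lambda$ acts through the Heisenberg subgroup $H\cong(\ZZ/n)^2$ of $G$. This subgroup is its own centralizer. In this trivialization, $r_E$ is Belavin's solution \cite[Theorem 5.5]{BH}. We write it, as a tensor and as an operator, in the form
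$$
r=\frac\gamma z+\sum_{k\ge0}r_kz^k,\qquad R(z)=\frac1z+\sum_{k\ge0}R_kz^k,\qquad z=y-x.
$$
Here $R(z)\xi$ is the unique section of $\mathit{Ad}(\kP)(o)$ with residue $\xi$. The solution is $H$--invariant, hence normalized, and the coordinates of $r_k$ are modular forms of weight $k+1$ for $\Gamma(n)$.

Let $\Xell$ be the set of $G$--conjugates of these solutions for all $\Lambda$, and let $X$ be its closure. The group $G\times\CC^*$ acts on $X$, with finite stabilizers on $\Xell$. The automorphism $\xi\mapsto-\xi^t$ exchanges $X_{(n,d)}$ and $X_{(n,n-d)}$. By (\ref{E:mu}), the degenerations of the elliptic solutions are, up to equivalence, the points of $X$. Likewise, the degenerations of $r\in X$ are the points in the closure of its orbit.

\begin{lemma}\label{L:basic}
The following results are true.
\begin{enumerate}
\item $X$ is an irreducible affine variety of dimension $n^2+1$. For $n\ge3$, the map $r\mapsto r_0$ embeds it as a closed cone in $\wedge^2\lieg$. For $n=2$, the map $r\mapsto r_1$ identifies it with $S^4V$.
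\item The invariants $g_2,g_3$ of $\Lambda$ extend to regular functions on $X$. A point of $X$ is elliptic, trigonometric or rational according as the cubic $E$ with these invariants is smooth, nodal or cuspidal.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison of polar parts gives the following identities on $\Xell$:
\begin{gather}
[R(z)\xi,R(z)\eta]=-R'(z)[\xi,\eta]+R(z)\bigl([R_0\xi,\eta]+[\xi,R_0\eta]\bigr),\label{E:id1}\\
\tr\bigl(R(z)R(-z)\bigr)=(1-n^2)\wp(z)+\mathrm{const},\qquad R''=2\wp R+2R'R_0-2RR_1.\label{E:id2}
\end{gather}
(1) For $k\ge1$ and $S\in\End(\lieg)$, put $\partial_kS(\xi,\eta)=[S\xi,\eta]+[\xi,S\eta]+kS[\xi,\eta]$. By (\ref{E:id1}), $\partial_kR_k$ is a polynomial in $R_0,\dots,R_{k-1}$.

Suppose the $G$--module $\mathsf{Ker}(\partial_k)$ is non--zero. It then contains some $S\ne0$ of weight zero, say $Se_\alpha=s_\alpha e_\alpha$. For $h$ in the diagonal subalgebra $\lieh$ we get $\alpha(Sh)=-(k+1)s_\alpha\alpha(h)$. Hence all $s_\alpha$ equal one number $s\ne0$, and $S|_{\lieh}=-(k+1)s$. If $n\ge3$, two roots whose sum is a root give $2s=-ks$, which is impossible. If $n=2$, the pair $e_{\pm\alpha}$ gives $k=1$.

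So all $r_k$ are polynomials in $r_0$ for $n\ge3$. For $n=2$, normalization gives $r_0=0$, and all $r_k$ are polynomials in $r_1\in\mathsf{Ker}(\partial_1)=S^4V$. Finally, $\Xell$ is the image, under a map with finite fibers, of the product of $G$ and the irreducible surface of lattices with level structure.

(2) The first identity in (\ref{E:id2}) expresses $g_2,g_3$ as polynomials in the $r_k$. Thus (\ref{E:id2}) holds on all of $X$. The differential equation has a regular singularity at $0$, so $R$ converges. By \cite{BD}, $R$ is meromorphic on $\CC$, and its poles form a group of rank $2$, $1$ or $0$ according to its type. By (\ref{E:id2}), these poles are exactly those of $\wp$.
\end{proof}

\begin{proposition}\label{P:sym}
Let $r\in X$ and let $E$ be the corresponding cubic. The stabilizer of $r$ in $G$ is finite if and only if $r$ is conjugate to the normalized form of $r_E$.
\end{proposition}

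\begin{proof}
Let $\lieW\subset\lieg((z))$ be spanned by all derivatives of the series $R(z)\xi$. This is the usual subalgebra attached to $r$. It is complementary to $\lieg[[z]]$, it is Lagrangian for $\res_0\tr(ab)\,dz$, and it determines $r$. For $r_E$ it is $\Gamma(E\setminus o,\mathit{Ad}(\kP))$; see \cite{BG}.

Every linear form on $\lieW$ is the pairing with a unique $a\in\lieg[[z]]$. It kills $[\lieW,\lieW]$ precisely when $[a,\lieW]\subseteq\lieW$, i.e.~when $a$ is an infinitesimal gauge symmetry of $r$. By (\ref{E:mu}) such an $a$ is constant. So the stabilizer is finite if and only if $\lieW=[\lieW,\lieW]$. This holds for $r_E$.

For the converse, note that $\CC[\wp,\wp']\oplus\lieW$ is an associative subalgebra of $\Mat_n((z))$. Indeed, this is a closed condition which holds on $\Xell$. Gluing this algebra with $\Mat_n[[z]]$ at $o$ gives a coherent torsion free sheaf of algebras $\kB=\kO_E\oplus\kA$ of rank $n^2$, with $H^0(\kA)=H^1(\kA)=0$. These sheaves form a flat family over $X$, since the pieces of the filtration by pole order are free over $\CC[X]$.

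Assume $\lieW=[\lieW,\lieW]$. Then a fiber $F$ of $\kB$ at a point of $E\setminus o$ satisfies $F=\CC+[F,F]$. It has only one simple quotient, since otherwise the difference of two normalized traces would kill $\CC+[F,F]$. Thus $F=\Mat_k(F')$, where $F'$ is local with radical $J$. The algebra $F'/J^2$ is commutative, so the same condition forces $J=0$. Lifting matrix units and using Nakayama's lemma, we see that $\kB$ is an Azumaya algebra.

The Brauer group of a complex curve vanishes, so $\kB=\mathit{End}(\kP)$. The bundle $\kP$ is simple because $H^0(\kB)=\CC$. The points of $X$ at which $\kB$ is Azumaya form an open, hence connected, subset containing $\Xell$. On this subset $\deg\kP$ modulo $n$ is locally constant, and therefore equals $d$.
\end{proof}

\section{Expansion of Belavin's $r$--matrix at a cusp}

\noindent
Indices are now taken in $\ZZ/n$. Let $\kappa\in(\ZZ/n)^*$ have inverse $\kappa'$. Define automorphisms of $\lieg$ by $\sigma(e_{j,j+m})=e^{2\pi im/n}e_{j,j+m}$ and $\tau(e_{jk})=e_{j+\kappa,k+\kappa}$. Take $\Lambda=2\pi i\ZZ+w\ZZ$ with $\mathrm{Re}(w)>0$, and put
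\begin{align*}
R(z)&=\sum_{k\in\ZZ}\frac{e^{m(z+kw)/n}}{e^{z+kw}-1}\,\tau^k&&\mbox{on }e_{j,j+m},\ 0<m<n,\\
R(z)&=\frac{1+\tau}{2(1-\tau)}+\frac12\sum_{k\in\ZZ}\Bigl(\coth\frac{z+kw}2-\mathrm{sgn}(k)\Bigr)\tau^k&&\mbox{on }\lieh.
\end{align*}
Then $R(z+2\pi i)=\sigma R(z)$ and $R(z+w)=\tau^{-1}R(z)$. The poles are simple and lie in $\Lambda$, with residue $1$ at $0$. So this is Belavin's solution with $d\equiv\pm\kappa$. The sign is immaterial for Theorems A and B, and we denote the corresponding variety by $X^\kappa$.

Put $q=e^{-w/n}$. Define $\saw$ on $\ZZ/n$ by $\saw(0)=0$ and $\saw(m)=\frac mn-\frac12$ for $0<m<n$. On $\lieh$ we have $\frac{1+\tau}{2(1-\tau)}=-\sum_{k\in\ZZ/n}\saw(k)\tau^k$. Expanding the geometric series, we get
\begin{align}
r_0&=r^\circ+\sum_{i\in\ZZ/n}\ \sum_{k,m\ge1}q^{km}\,e_{i,i+m}\wedge e_{i+m+k\kappa,\,i+k\kappa},\label{E:q}\\
r^\circ&=\sum_{i,j}\saw(i-j)\,e_{ij}\otimes e_{ji}+\sum_{i,j}\saw\bigl(\kappa'(i-j)\bigr)\,e_{ii}\otimes e_{jj}.\label{E:toric}
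\end{align}
For $n\ge3$ we identify $r\in X$ with $r_0$. Part (2) below reflects the symmetry $\kappa\leftrightarrow\kappa'$ of the elliptic algebras of \cite{FO}.

\begin{proposition}\label{P:cusp}
The following results are true, with $n\ge3$ in (2) and (3).
\begin{enumerate}
\item $\CC[X]^G=\CC[g_2,g_3]$.
\item The map $e_{ij}\otimes e_{kl}\mapsto e_{il}\otimes e_{kj}$ induces an equivariant isomorphism $X^\kappa\cong X^{\kappa'}$ preserving $g_2$ and $g_3$. It is the identity on $X^1$, so that $X^1\subset\wedge^2V\otimes S^2V^*$.
\item Put $\delta_i=e_{i,i+1}\wedge e_{i+1+\kappa,i+\kappa}$. There is a holomorphic germ $(\CC^n,0)\to X^\kappa$ of the form
$$
r(s)=r^\circ+\sum_is_i\delta_i+O(|s|^2).
$$
If $s_0=0$, then $r(s)$ is a degeneration of $r_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A homogeneous invariant restricts to a function of $\Lambda$ which is holomorphic at $q=0$. It is therefore a modular form for $\SL_2(\ZZ)$.

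(2) Apply the map to (\ref{E:q}) and (\ref{E:toric}), multiply all indices by $\kappa'$, and exchange $k$ with $m$.

(3) The weight of $\delta_i$ is $\chi_i=(1-\tau)(\epsilon_i-\epsilon_{i+1})$. These weights span $\lieh^*$ and have sum zero. So if $\prod s_i=q^n\ne0$, there is a diagonal $h\in G$ with $s_i=q\chi_i(h)$. Conjugation by $h$ replaces $q^{km}$ in (\ref{E:q}) by
$$
\prod_{0\le u<m,\ 0\le v<k}s_{i+u+v\kappa}.
$$
The resulting series converges for $|s_i|<1$ and defines $r(s)$. For $s_0=0$ we have $q=0$, so $r(s)$ is trigonometric.

An element of $\lieg$ fixing $r^\circ$ commutes with the monodromy $\sigma$, and so lies in $\lieh$. The $\delta_i$ are linearly independent, and their weights are neither roots nor zero. Take $s=(0,\varepsilon,\dots,\varepsilon)$ and consider the map $\xi\mapsto\xi\cdot r(s)$, divided by $\varepsilon$ on $\lieh$. It tends to an injective map as $\varepsilon\to0$. Hence $r(s)$ has finite stabilizer for general $s$ with $s_0=0$. By Proposition \ref{P:sym} it is then equivalent to $r_c$.
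\end{proof}

\section{Degenerations for $n\le5$ and genus one models}

\begin{lemma}\label{L:quadrics}
Let $3\le n\le5$. Let $Y\subset\wedge^2\lieg$ be a cone which is stable under the normalizer of $H$ and is defined by equations of degree at most two. If $Y$ contains $r^\circ$, then it contains (\ref{E:q}) for all $q$.
\end{lemma}

\begin{proof}
Let $F$ be a form of degree one or two vanishing on $Y$. Then $F(r_0)$ is a modular form for $\Gamma(n)$ of weight $\deg F$ which vanishes at $q=0$. An oriented change of basis of $\Lambda$ preserves the commutator of the generators of $H$, so it acts on $r_0$ through the normalizer. Hence $F(r_0)$ vanishes at all cusps. The modular curve $X(n)$ has genus zero, so there are no such cusp forms other than zero.
\end{proof}

\begin{theorem}\label{T:small}
Part (2) of Theorem A holds.
\end{theorem}

\begin{proof}
The case $n=2$ of the table is in Lemma \ref{L:basic}. The other varieties in the table are irreducible of dimension $n^2+1$, so it suffices to show that they contain $X$. Let $M_+$ and $M_-$ be the traceless parts of $\wedge^2V\otimes S^2V^*$ and $S^2V\otimes\wedge^2V^*$. They are irreducible summands of $\wedge^2\lieg$. Let $x_i$ be the coordinates on $V$. For $\kappa=1$ we have $X\subset M_+$, and $r^\circ$ is proportional to the bivector $\{x_i,x_j\}=\saw(i-j)x_ix_j$.

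\smallskip\noindent
\underline{Case $n=3$}. Here $M_+\cong S^3V^*$.

\smallskip\noindent
\underline{Case $n=4$}. The Jacobian bracket $\{f,g\}=df\wedge dg\wedge dQ_1\wedge dQ_2/\mathrm{vol}$ identifies $\wedge^2(S^2V^*)$ with $M_+$. It sends $x_0x_2\wedge x_1x_3$ to a non--zero multiple of $r^\circ$. Apply Lemma \ref{L:quadrics} to the Pl\"ucker equations.

\smallskip\noindent
\underline{Case $n=5$, $\kappa=2$}. The module $\wedge^5(\wedge^2V)$ is the sum of the Schur modules $(3,3,2,2)$ and $(4,2,2,1,1)$, i.e.~of $M_+$ and $M_-$. Cyclically invariant vectors of weight zero in $M_\pm$ have the form
$$
\sum\omega_+(i-j)\,e_i\wedge e_j\otimes x_ix_j,\qquad\sum\omega_-(i-j)\,e_ie_j\otimes x_i\wedge x_j,
$$
with $\omega_\pm$ odd. By (\ref{E:toric}), both components of $r^\circ$ are non--zero and satisfy
\begin{equation}\label{E:ratio}
\omega_+(2)=2\omega_+(1),\qquad\omega_-(1)=-2\omega_-(2).
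\end{equation}
Let $\pi$ be the exterior product of the five bivectors $e_i\wedge e_{i+1}$. It is killed by the operators $e_{10}e_{40}$ and $e_{02}e_{03}$ of $U(\lieg)$. Taking the coefficients of $e_1\wedge e_4\otimes x_0^2$ and $e_0^2\otimes x_2\wedge x_3$, we get (\ref{E:ratio}) for $\pi$. The vectors $e_{20}e_{30}\pi$ and $e_{01}e_{02}\pi$ are non--zero, and their weights occur only in $M_+$ and only in $M_-$, respectively. So both components of $\pi$ are non--zero, and some equivariant embedding $\wedge^5(\wedge^2V)\to\wedge^2\lieg$ sends $\pi$ to $r^\circ$. Apply Lemma \ref{L:quadrics} again.

\smallskip\noindent
\underline{Case $n=5$, $\kappa=1$}. Let $W=\CC^5$. View $\phi\in V^*\otimes\wedge^2W$ as a skew matrix of linear forms, with signed $4\times4$ Pfaffians $P_k$. Put
\begin{equation}\label{E:Theta}
\Theta(\phi)=\sum_{k,l}\phi_{kl}\,dP_k\wedge dP_l.
\end{equation}
This form is $\SL(W)$--invariant, and its contraction with the Euler field $\mathsf e$ is zero. So it lies in the Schur module $S_{(3,1,1)}V^*$, which we identify with $M_+$ by $\Omega\mapsto\iota_{\mathsf e\wedge\Omega}\mathrm{vol}$.

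Let $\phi_k=\sum_ix_i\,w_{i+k}\wedge w_{i-k}$ for $k=1,2$, and put $\theta_i=dx_i/x_i$. For $\phi_2$ we have $P_k=x_{k-1}x_{k+1}$, and $\Theta(\phi_2)$ is a non--zero multiple of
$$
x_0\cdots x_4\sum_i(\theta_i\wedge\theta_{i+1}-\theta_i\wedge\theta_{i+2}).
$$
Its product with $\theta_i\wedge\theta_j\wedge\theta_k$ is the same for all cyclically ordered triples. The number $\saw(i-j)+\saw(j-k)+\saw(k-i)=\frac12$ is also the same for all of them. Hence $\Theta(\phi_2)$ is proportional to $r^\circ$.

The plane $\langle\phi_1,\phi_2\rangle$ is the space of Heisenberg invariants. The normalizer acts on it through $\SL_2(\ZZ/5)$, and this action is faithful since $i\mapsto-i$ acts by $-1$. The fifth symmetric power of such a representation is irreducible. So $\Theta$ maps the plane onto the cone over a rational normal quintic, and Lemma \ref{L:quadrics} applies to this cone.

We claim that $\Theta$ induces a finite map on $(V^*\otimes\wedge^2W)/\!/\SL(W)$, so that its image is closed. It suffices to show that $\Theta(\phi)=0$ makes $\phi$ unstable. The space $((\wedge^2W)^{\otimes5})^{\SL(W)}$ has dimension $6$, as does the Specht module $(3,1,1)$. Hence the coordinates of $\Theta$ span all $\SL(W)$--invariants of degree five.

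Let $M=\phi(V)$, and let $S\subseteq\wedge^4W=W^*$ be spanned by $M\wedge M$. The vanishing of these invariants implies that $S$ is isotropic for every element of $M$. Thus $M\subseteq S^\perp\wedge W$. Below, $W_k$ denotes a subspace of dimension $k$.
\begin{itemize}
\item If $\dim S\ge3$, then $M\subseteq W_2\wedge W$.
\item If $\dim S=2$, put $W_3=S^\perp$. The image of $M$ in $W_3\otimes(W/W_3)$ consists of tensors of rank at most one, because $m\wedge m\wedge W_3=0$ for $m\in M$. So $M\subseteq\wedge^2W_4$, or $M\subseteq\wedge^2W_3+W_1\wedge W$ with $W_1\subset W_3$.
\item If $\dim S=1$, then $M\subseteq\wedge^2W_4$.
\item If $S=0$, then $M\subseteq\wedge^2W_3$ or $M\subseteq W_1\wedge W$.
\end{itemize}
In each case, one of the weight vectors $(3,3,-2,-2,-2)$, $(1,1,1,1,-4)$, $(4,1,1,-3,-3)$ destabilizes $\phi$. This completes the table.

\smallskip
In all cases $X$ is a finite equivariant image of $\mathbb V/\!/G'$, where, up to duals, $(\SL_n\times G',\mathbb V)$ is one of
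$$
(\SL_2,S^4\CC^2),\quad(\SL_3,S^3\CC^3),\quad(\SL_4\times\SL_2,S^2\CC^4\otimes\CC^2),\quad(\SL_5\times\SL_5,\CC^5\otimes\wedge^2\CC^5).
$$
These representations come from periodic gradings of $A_2$, $D_4$, $E_6$ and $E_8$; see \cite{F1,Gr}. By Vinberg's theorem \cite{V}, every fiber of the quotient map of such a representation consists of finitely many orbits. By Proposition \ref{P:cusp}(1), the same holds for $(g_2,g_3):X\to\CC^2$.

Each component of a fiber has dimension at least $n^2-1$, so it contains a dense orbit with finite stabilizer. By Proposition \ref{P:sym}, the fiber over $E$ is therefore the closure of the orbit of $r_E$. In particular, the rational locus has codimension two. It is then not a component of the divisor $g_2^3=27g_3^2$, and so lies in the closure of the class of $r_c$.
\end{proof}

\section{On constant rational limits}

\noindent
From now on $n\ge3$. Let $V=A\oplus C\oplus B$ with $a=\dim A>0$ and $b=\dim B>0$. Put $\lieu=\Hom(A,B)\subset\lieg$, and let $L\subset G$ be the block diagonal subgroup. For $r\in X$, let $\pr(r)\in\wedge^2\lieu$ be the component of $r_0$ in $\lieu\otimes\lieu$.

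\begin{lemma}\label{L:limit}
The rational solution $\gamma/z+\pr(r)$ lies in $X$ and is a degeneration of $r$. An equivalence class contains $\gamma/z+t$ for only finitely many $L$--orbits of tensors $t\in\wedge^2\lieu$.
\end{lemma}

\begin{proof}
Conjugate $r$ by $\mathsf{diag}(\varepsilon,1,\varepsilon^{-1})$, rescale by $\rho=\varepsilon^4$, and let $\varepsilon\to0$. This gives the first claim.

The solutions $\gamma/z+t$ are normalized, their rescalings are induced by $L$, and $G$ has index two in the automorphism group of $\lieg$. So it suffices to consider one $G$--orbit. Since $\wedge^2\lieu$ is a weight space of the above one--parameter subgroup, we have $\lieg\cdot t\cap\wedge^2\lieu=\mathrm{Lie}(L)\cdot t$. Hence every $L$--orbit in $G\cdot t\cap\wedge^2\lieu$ is open.
\end{proof}

\begin{proposition}\label{P:criterion}
Assume that $C=0$ and $\dim\pr(X)\ge n^2-ab$. Then the closure $D$ of $G\cdot\bigl(\gamma/z+\pr(X)\bigr)$ is a divisor in $X$, whose points depend on $ab+1$ parameters up to equivalence. Its general point has the properties stated in Theorem B.
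\end{proposition}

\begin{proof}
Let $K\subset G\times\CC^*$ be generated by $1+\Hom(B,A)$ and the one--parameter subgroup used in Lemma \ref{L:limit}. It has dimension $ab+1$, preserves $\pr$, and has finite stabilizers on $\Xell$. So $\dim\pr(X)=n^2-ab$, and for general $t\in\pr(X)$ the set $\pr^{-1}(t)\cap\Xell$ is a finite union of $K$--orbits.

The stabilizer of such a $t$ in $L$ is finite, since otherwise a group of larger dimension would preserve this fiber. In particular, $t\notin\wedge^2\Hom(A,B')$ for every proper subspace $B'\subset B$. Thus $t$ determines $B$, and
$$
\dim D=\dim\Gr(b,V)+\dim\pr(X)=n^2.
$$
A general orbit of $G\times\CC^*$ in $D$ has dimension $ab+\dim L=n^2-ab-1$.

An equivalence class has dimension at most $n^2$, and $D$ has no dense orbit. So $D$ is not contained in the closure of one class. The trigonometric locus of $X$ has dimension $n^2$ and is disjoint from $D$, so its closure does not contain $D$ either.

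Finally, $j$ is $K$--invariant, hence algebraic over the function field of $\pr(X)$. It satisfies a monic equation whose coefficients are regular at a general $t$. If $r^{(k)}\to\gamma/z+t$, then $\pr(r^{(k)})\to t$, and so $j(r^{(k)})$ is bounded.
\end{proof}

\section{Hecke modifications and reconstruction of the elliptic curve}

\noindent
Take $C=0$, $a=c$ and $b=d$. For a skew matrix $Z$, put
$$
\beta_Z(\eta,\eta')=\sum Z_{ij}\eta_{ij}\eta'_{ji}\quad(\eta,\eta'\in\Sigma_B),\qquad Z_{ijk}=Z_{ij}+Z_{jk}+Z_{ki}.
$$
If $Z_{ij}=h_i-h_j$, then $\beta_Z(\eta,\eta')=\tr([h,\eta]\eta')=0$. So $\beta_Z$ depends only on the triple sums $Z_{ijk}$. The form $\beta$ in (\ref{E:beta}) is $\beta_Z$ for the \emph{zeta matrix} $Z_{ij}=\zeta(\lambda_i-\lambda_j)$.

\begin{proposition}\label{P:Hecke}
For any $E$ and general $(B,\lambda)$, the form $\beta$ is non--degenerate, and $\beta^{-1}=\pr(r)$ for a conjugate $r$ of $r_E$. Up to the action of $L$, the tensor $\pr(r)$ of a general conjugate arises in this way.
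\end{proposition}

\begin{proof}
Let $\kP'=\bigoplus\kO_E(\lambda_i)$, with its obvious trivialization near $o$. Let $\kP\supset\kP'$ consist of the sections having at most a simple pole at $o$ with residue in $B$. Then $\deg\kP=n+d$.

Vector bundles of given rank and degree on $E$ form an irreducible stack. Hence so do all elementary modifications $\kP'\subset\kP$ at $o$ with these degrees. Simplicity of $\kP$ is a non--empty open condition. So is the condition that $\kP'$ be a sum of distinct line bundles of degree one, because such line bundles have no extensions between them. Therefore $\kP$ is simple for general $(B,\lambda)$, and a general subspace of the fiber $\kP|_o$ of a simple bundle arises in this way.

Choose a complement $A$ to $B$, and trivialize $\kP$ by the frame $(A,z^{-1}B)$. For $\xi\in\Hom(B,A)$, let $s$ be the section of $\mathit{Ad}(\kP)(o)$ with residue $\xi$. Then $\eta:=\pr(r)(\xi)$ is the $\lieu$--block of the constant term of $s$. Normalizing the gauge does not affect this block, since it changes the constant term by a commutator with $\xi$.

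As a section of $\mathit{End}(\kP')$, $s$ has a simple pole with residue $\eta$, and its constant term $s_0$ has $\Hom(B,A)$--block $\xi$. Its diagonal entries lie in $H^0(\kO_E(o))=\CC$, so $\eta\in\Sigma_B$. Its other entries are
$$
\eta_{ij}\bigl(\zeta(z)-\zeta(z-\lambda_i)-\zeta(\lambda_j)-\zeta(\lambda_i-\lambda_j)\bigr),
$$
with constant terms $\eta_{ij}\bigl(\zeta(\lambda_i)-\zeta(\lambda_j)-Z_{ij}\bigr)$. For every $\eta'\in\Sigma_B$ we get
$$
\tr(\xi\eta')=\tr(s_0\eta')=\beta(\eta',\eta).
$$
As $\xi$ is arbitrary, $\beta$ is non--degenerate and $\pr(r)$ is its inverse.
\end{proof}

For the rest of this section, $c,d\ge3$.

\begin{lemma}\label{L:rankone}
Let $B$ be general and let $h$ be a diagonal matrix. If the induced map $\bar h:B\to\CC^n/B$ has rank at most one, then $h\in\CC\cdot1+\CC e_{ii}$ for some $i$. If $\bar h=0$, then $h$ is scalar.
\end{lemma}

\begin{proof}
The spaces $\{v\mid v,hv,\dots,h^kv\in B\}$ drop in dimension by at most one at each step. So either $B$ contains an eigenvector of $h$, or $B=\langle v,hv,\dots,h^{d-1}v\rangle$. In the second case the $n$ coordinate functionals on $B$ lie on a rational normal curve in $\PP(B^*)$. This is false for general $B$, since $d\ge3$ and $n\ge d+3$. Likewise, $B^\perp$ contains an eigenvector.

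All Pl\"ucker coordinates of $B$ are non--zero. So these two eigenvectors have at least $c+1$ and $d+1$ non--zero entries, and their eigenvalues coincide. After subtracting this eigenvalue, $h$ has $k<\min(c,d)$ non--zero entries. Then $\bar h$ has rank $k$, again because no Pl\"ucker coordinate vanishes.
\end{proof}

In the next lemma, $p_i\in B^*$ are the coordinate functionals. We identify a cubic form $F$ on $B^*$ with its symmetric trilinear form, and put $F_{ijk}=F(p_i,p_j,p_k)/\det(p_i,p_j,p_k)$.

\begin{lemma}\label{L:cubics}
Let $B\subset\CC^7$ be a general subspace of dimension three. If $\beta_Z=0$, then there is a cubic form $F$ vanishing at $p_1,\dots,p_7$ with $Z_{ijk}=F_{ijk}$ for all distinct $i,j,k$.
\end{lemma}

\begin{proof}
\underline{Step 1}. Let $F$ be a smooth cubic through the points. Uniformize it by $x\mapsto p(x)$, with $p(x_i)$ proportional to $p_i$, and let $\zeta$ be its zeta function. We claim that, for a non--zero constant,
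\begin{equation}\label{E:polar}
\frac{F(p(x),p(y),p(z))}{\det(p(x),p(y),p(z))}=\mathrm{const}\cdot\bigl(\zeta(x-y)+\zeta(y-z)+\zeta(z-x)\bigr).
\end{equation}
The numerator vanishes when the three points are distinct and collinear. So the left side has poles only on the diagonals. The linear forms $F(p(x),p(x),-)$ and $\det(p(x),p'(x),-)$ both define the tangent line. Their ratio is a holomorphic function on the curve, hence constant. Thus the two sides have the same residues. Both are alternating, so they agree.

Next, $\beta_Z=0$ for $Z_{ij}=\zeta(x_i-x_j)$. Indeed, the columns of $\eta\in\Sigma_B$ are linear forms $\ell_j$ on $B^*$ with
$$
\eta_{ij}=\ell_j(p_i),\qquad\ell_j(p_j)=0,\qquad\sum_j\ell_j\otimes p_j=0.
$$
Let $\ell_i'$ be the columns of $\eta'$. Then $\sum_i\zeta(x_i-x)\,\ell'_i(p(x))\,p_i$ is a holomorphic section of $\kO(1)\otimes B^*$ on the cubic. It therefore equals $Np(x)$ for some $N\in\End(B^*)$. Applying $\ell_j$ at $x=x_j$ and summing over $j$ gives $\beta_Z(\eta,\eta')=\sum_j\ell_j(Np_j)=0$.

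\smallskip\noindent
\underline{Step 2}. A cubic form is determined by the numbers $F_{ijk}$ for five general points. If they vanish, then $F(p_i,p_j,-)$ vanishes at the other three points, so it is zero. Hence $F(p_i,-,-)=0$, and $F=0$.

\smallskip\noindent
\underline{Step 3}. Consider six points in place of seven. We claim that $Z\mapsto\beta_Z$ has rank six. By semicontinuity, it suffices to check this for one $B$ with the generic dimension $\dim\Sigma_B=4$.

Index the coordinates by the edges of the complete graph on four vertices, each with a chosen orientation, and let $B$ be the cut space. The only diagonal matrices preserving $B$ are scalar, so $\dim\Sigma_B=9-5=4$. For a vertex $v$, let $\eta^v\in B\otimes B^\perp$ be the product of the star of $v$ and the opposite triangle. It lies in $\Sigma_B$. If the vertices are $v,w,x,y$, then $\beta_Z(\eta^v,\eta^w)$ is a signed sum of the four entries
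$$
Z_{vx,wx},\quad Z_{vx,wy},\quad Z_{vy,wx},\quad Z_{vy,wy}.
$$
The entry $Z_{vx,wx}$ occurs for no other pair $\{v,w\}$. So these six functionals are independent.

Triple sums on six indices form a space of dimension ten. Hence those with $\beta_Z=0$ form a space of dimension four. By Steps 1 and 2, they are exactly the $(F_{ijk})$ of the cubics through the six points.

\smallskip\noindent
\underline{Step 4}. Return to seven points. Restricting $\beta_Z$ to the matrices with $\ell_k=0$ gives the same problem for the six points other than $p_k$. Step 3 provides a cubic for each $k$, and these cubics coincide by Step 2.
\end{proof}

\begin{proposition}\label{P:Torelli}
Let $(B,\lambda)$ be general, and let $Z$ be the zeta matrix of $(\Lambda,\lambda)$. Let $Z'$ be the zeta matrix of any $(\Lambda',\lambda')$. If $\beta_Z=\beta_{Z'}$ on $\Sigma_B$, then $\Lambda=\Lambda'$, and the points $\lambda_i$ and $\lambda'_i$ of $\CC/\Lambda$ agree up to a common translation.
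\end{proposition}

\begin{proof}
Write $\wp_{ij}=\wp(\lambda_i-\lambda_j)$. The addition formulae give
\begin{equation}\label{E:add}
Z_{ijk}^2=\wp_{ij}+\wp_{jk}+\wp_{ik},\qquad2Z_{ijk}(\wp_{ik}-\wp_{jk})=\wp'_{ik}+\wp'_{jk}.
\end{equation}
Since $n\ge5$, the triple sums determine all $\wp_{ij}$, then all $\wp'_{ij}$, and then $g_2,g_3$. So it suffices to prove $Z_{ijk}=Z'_{ijk}$ on each set $I$ of seven indices.

Transposition exchanges $B$ and $B^\perp$, so we may assume $c\ge4$. Split the complement of $I$ into sets $I_1$ and $I_2$ of sizes $d-3$ and $c-4$. The vectors of $B$ vanishing on $I_1$ project onto a general three--dimensional subspace $B_I\subset\CC^I$. The vectors of $B^\perp$ vanishing on $I_2$ project onto $B_I^\perp$. Thus every element of $\Sigma_{B_I}$ lifts to an element of $\Sigma_B$ with zero rows in $I_1$ and zero columns in $I_2$. This lifting preserves the forms $\beta_Z$. We are reduced to $n=7$, $d=3$.

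By Lemma \ref{L:cubics}, $Z'_{ijk}=Z_{ijk}+F_{ijk}$ for a cubic $F$ through the seven points. Take three disjoint pairs $(i_0,i_1)$, $(j_0,j_1)$, $(k_0,k_1)$. By (\ref{E:add}), the quadratic form
$$
\sum_{u,v,w\in\{0,1\}}(-1)^{u+v+w}Z_{i_uj_vk_w}^2
$$
vanishes for $Z$ and $Z'$. By (\ref{E:polar}) and the density of smooth cubics, it also vanishes for $(F_{ijk})$. Therefore
\begin{equation}\label{E:linear}
\sum(-1)^{u+v+w}Z_{i_uj_vk_w}F_{i_uj_vk_w}=0.
\end{equation}

We show that these linear equations force $F=0$ for general $\lambda$. This is an open condition on $Z$, invariant under scaling. So we may replace $Z$ by the limit of $\varepsilon Z$ as $\lambda_1-\lambda_2=\lambda_3-\lambda_4=\varepsilon\to0$. The only non--zero entries of this limit above the diagonal are $Z_{12}=Z_{34}=1$.

The equations (\ref{E:linear}) which omit the index $4$ now say that $F_{12k}$ is independent of $k\in\{3,5,6,7\}$. Hence $F(p_1,p_2,-)$ is proportional to $\det(p_1,p_2,-)$, and $F$ vanishes on the line $p_1p_2$. Similarly, it vanishes on the line $p_3p_4$. The points $p_5,p_6,p_7$ are not collinear, so $F=0$.
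\end{proof}

\begin{theorem}\label{T:generic}
Theorem C holds. Moreover, for $c,d\ge3$ the solution $r_c$ has infinitely many inequivalent rational degenerations.
\end{theorem}

\begin{proof}
The first assertion of Theorem C follows from Proposition \ref{P:Hecke} and Lemma \ref{L:limit}. (For $n=2$ we have $\Sigma_B=0$, and rescaling suffices.)

Let $c,d\ge3$. The tensor $t=\beta^{-1}$ determines its image $\Sigma_B$, and so also the annihilator $\{\bar h\}\subset\Hom(B,\CC^n/B)$ of this image. By Lemma \ref{L:rankone}, the elements of rank one in the annihilator are the multiples of the $n$ tensors $\bar e_{ii}$. Their only linear relation is $\sum\bar e_{ii}=0$.

Consider an isomorphism $(B,\CC^n/B)\cong(B',\CC^n/B')$ which carries $\Sigma_B$ to $\Sigma_{B'}$. It permutes these tensors up to a common factor. After rescaling the quotient, it is therefore induced by a monomial matrix. The rescaling multiplies $\beta$ by a scalar, which amounts to rescaling $(\Lambda,\lambda)$.

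Together with Proposition \ref{P:Torelli}, this has two consequences. The stabilizer of a general $t$ in $L$ is finite. Its $L$--orbit determines, up to a permutation, the pointed curve $(E,\lambda)$ and the torus orbit of $B$. These data have $n+(c-1)(d-1)=cd+1$ parameters. Hence
$$
\dim\pr(X)=(cd+1)+(c^2+d^2-1)=n^2-cd,
$$
and Proposition \ref{P:criterion} applies.

Moreover, $j$ is constant on the fibers of $\pr$ in a dense open subset of $X$. So $j=J\circ\pr$ for a rational function $J$ on $\pr(X)$. At a general $t$ this function is regular with value $j(E)$, which gives the assertion about sequences.

Finally, take $E$ nodal and let $B$ vary. This gives infinitely many $L$--orbits. By Lemma \ref{L:limit}, they yield infinitely many inequivalent degenerations of $r_c$.
\end{proof}

\section{Computations for bundles of degree one}

\noindent
If $d=1$, then $\Sigma_B=0$, so we use the germ $r(s)$ instead. Let $\kappa=1$. We view vectors and covectors as functions on the vertices $\ZZ/n$ of an $n$--gon, and multiply them pointwise. Put $\langle\varphi,\psi\rangle=\sum\saw(i-j)\varphi_i\psi_j$.

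If $\varphi$ has sum zero, then $\varphi_i=\Phi_i^+-\Phi_i^-$ for a function $\Phi$ on the edges, unique up to a constant. Here $\Phi_i^+$ and $\Phi_i^-$ are its values on the edges after and before $i$. If $\psi$ also has sum zero, then
\begin{equation}\label{E:area}
\langle\varphi,\psi\rangle=\frac12\sum_i(\Phi_i^++\Phi_i^-)\psi_i.
\end{equation}
It suffices to check this for $\varphi=e_i-e_{i+1}$. By (\ref{E:toric}), for covectors $f,g$ and vectors $v,w$ we have
\begin{equation}\label{E:value}
r^\circ(f\otimes v,\,g\otimes w)=\langle fw,gv\rangle+\langle fv,gw\rangle.
\end{equation}
Also, $\delta_{i-1}$ is proportional to $e_{i-1}\wedge e_{i+1}\otimes x_i^2\in\wedge^2V\otimes S^2V^*$.

\begin{proposition}\label{P:conics}
For $\kappa=1$ and $n\ge6$, the solution $r_c$ has infinitely many inequivalent rational degenerations.
\end{proposition}

\begin{proof}
Let $A$ have basis $e_k+e_{k+3}$, $k=1,2,3$, with dual basis $y_k$. Let $B$ have basis $b_k=e_k-e_{k+3}$, and let $C$ be spanned by the remaining $e_i$. Then $\pr$ takes values in the space $\wedge^2B\otimes S^2A^*$ of nets of conics, which has dimension $18$.

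By (\ref{E:area}) and (\ref{E:value}), $\pr(r^\circ)$ is a non--zero multiple of $\sum_{k<l}b_k\wedge b_l\otimes y_ky_l$. The tangent space to its $L$--orbit contains all monomials except the three $b_k\wedge b_l\otimes y_m^2$ with $k,l,m$ distinct. These three are the images of $\delta_1,\delta_2,\delta_3$. So the $L$--translates of the tensors $\pr(r(s))$ with $s_0=0$ fill an open set. The group $L$ acts through a group of dimension $17$. Now apply Proposition \ref{P:cusp}(3) and Lemma \ref{L:limit}.
\end{proof}

\begin{proposition}\label{P:words}
For $\kappa=1$ and $n\ge8$, there is a decomposition $V=A\oplus B$ with $a,b\ge3$ and $\dim\pr(X)\ge n^2-ab$.
\end{proposition}

\begin{proof}
We partition $\ZZ/n$ into blocks $S_k$ by writing a cyclic word, with positions counted from $0$. For $m\ge5$, let $\mathsf w_m$ be the word of length $2m$ having the letter $k\in\ZZ/m$ at positions $2k$ and $2k+3$. We use the following words.
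\begin{itemize}
\item For $n=8,9,10$: the words $01201212$, $012031023$ and $\mathsf w_5$.
\item For $n=2m+1\ge11$: the word $\mathsf w_m$, with one more letter $3$ inserted between positions $2$ and $3$.
\item For $n=2m+2\ge12$: the word $\mathsf w_m$, with a new letter inserted between positions $2$ and $3$ and again between positions $6$ and $7$.
\end{itemize}
Let $\Gamma$ be the graph obtained from the $n$--gon by identifying equal letters. For $\mathsf w_m$ it joins $k$ to $k\pm1$ and $k\pm2$, so it is simple and $4$--connected. From this, and by inspection for $n=8,9$, we obtain three properties.
\begin{enumerate}
\item[(W1)] $\Gamma$ has no loops, and it stays connected when any two vertices are removed.
\item[(W2)] The edges of the $n$--gon joining two given blocks are pairwise disjoint, and their number is less than the size of the larger block. The only exception is the pair $S_1,S_2$ for $n=8$.
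\item[(W3)] For $n\ge9$, the two neighbors of any position carry different letters. Different positions in one block have different unordered pairs of neighboring letters.
\end{enumerate}

Let $A$ be spanned by the characteristic functions $\ell_k$ of the blocks. Then $A^\perp=\bigoplus F_k$, where $F_k$ consists of the functions on $S_k$ with sum zero. We identify $B$ with $V/A$. Consider the differential
$$
\mathfrak{gl}_n\oplus\CC^n\longrightarrow\wedge^2\Hom(A,V/A)
$$
of the map $(g,s)\mapsto\pr(g\cdot r(s))$ at $(1,0)$. We show that its kernel is spanned by the diagonal matrices and $\Hom(V/A,A)$. Its rank is then $n^2+n-(n+ab)$, as required.

The differential is equivariant for the torus acting by a scalar on each block, so we may treat its weights separately. An element $\xi\in\mathfrak{gl}_n$ differentiates (\ref{E:value}) by the Leibniz rule, the derivative of a product $fv$ being $(f\xi)v-f(\xi v)$.

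\smallskip\noindent
\underline{Claim 1}. The images of the $\delta_i$ are independent modulo the image of $\mathfrak{gl}_n$.

By (W1), their weights do not occur in $\mathfrak{gl}_n$. So we need the bivectors $\bar e_{i-1}\wedge\bar e_{i+1}\in\wedge^2(V/A)$, $i\in S_k$, to be independent for each $k$. For $n\ge9$ this follows from (W3).

For $n=8$ we have $S_0=\{0,3\}$, $S_1=\{1,4,6\}$ and $S_2=\{2,5,7\}$. The reflection $i\mapsto3-i$ exchanges $S_1$ and $S_2$. The block $S_0$ gives $\bar e_7\wedge\bar e_1$ and $\bar e_2\wedge\bar e_4$. The block $S_1$ gives $\bar e_0\wedge\bar e_2$, $-\bar e_0\wedge\bar e_5$ and $\bar e_5\wedge\bar e_7$. Both sets are independent.

\smallskip\noindent
\underline{Claim 2}. Let $\xi$ in the kernel be supported on $S_k\times S_l$ with $k\ne l$. Then $\xi\in\Hom(V/A,A)$.

Put $y=\xi\ell_l$ and $\nu(f)=f\xi-fy$ for $f\in F_k$. The function $\nu(f)$ has sum zero, and its two terms are supported on $S_l$ and $S_k$. We have to show that $\nu=0$. Differentiating (\ref{E:value}) gives
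\begin{equation}\label{E:root}
\langle\nu(f),F_p\rangle=0\quad(p\ne k),\qquad\langle\nu(f),g\rangle=\langle\nu(g),f\rangle\quad(f,g\in F_k).
\end{equation}
Let $\Phi$ be the function on edges attached to $\nu(f)$. By (\ref{E:area}), $\Phi_i^++\Phi_i^-$ is constant on each $S_p$ with $p\ne k$. Outside $S_k\cup S_l$ we also have $\Phi_i^+=\Phi_i^-$. By (W1) we may therefore assume that $\Phi$ is supported on the edges joining $S_k$ to $S_l$.

Suppose (W2) applies. On a joining edge with endpoint $i\in S_k$ we have $\Phi=\pm y_if_i$, and these values all coincide. If some point of $S_l$ lies on no joining edge, they vanish. Otherwise there are two joining edges and $|S_k|=3$. Two distinct coordinates are then independent on $F_k$, so the values vanish again.

It remains to treat $n=8$ and, by symmetry, $(k,l)=(1,2)$. Let $\Phi_1,\dots,\Phi_4$ be the values on the edges $12$, $45$, $56$, $67$. The condition on $S_2$ is $\Phi_1=\Phi_2+\Phi_3=\Phi_4$. Hence
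$$
-y_4f_4=\Phi_2=\Phi_4-\Phi_3=-y_6f_6,
$$
and $\Phi_2=0$. Now $\langle\nu(f),g\rangle=-\frac12y_1f_1(g_1+2g_6)$. The symmetry in (\ref{E:root}) forces $y_1=0$, so $\Phi=0$.

\smallskip\noindent
\underline{Claim 3}. A block diagonal $\xi$ in the kernel is diagonal modulo $\Hom(V/A,A)$.

After subtracting a diagonal matrix, we have $\xi A=0$. Then $f\mapsto f\xi$ defines endomorphisms $\alpha_k$ of $F_k$. Their sum $\alpha$ satisfies $\langle\alpha f,g\rangle+\langle f,\alpha g\rangle=0$, and we have to show that $\alpha=0$.

View the blocks of size two as chords; on them $\alpha$ is a scalar. By (\ref{E:area}), crossing chords have opposite scalars. If a chord $S_p$ separates one point $i$ of a triple from the other two, then $(\alpha f)_i=-\alpha_pf_i$ for $f$ supported on that triple.

For even $n\ge10$, the crossing graph of the chords is connected and contains an odd cycle. So $\alpha=0$.

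For $n=9$, the three chords cross pairwise, so their scalars vanish. They separate three different points of the triple, so $\alpha=0$.

For odd $n\ge11$, the chords $4,\dots,m-1,0,1,2$ form a path in the crossing graph. The chords $0$ and $1$ both separate the inserted point, so $\alpha_0=\alpha_1=-\alpha_0$. Thus all scalars vanish. The chord $2$ separates another point of the triple, so $\alpha_3=0$ as well.

For $n=8$, take the bases
$$
h=e_0-e_3,\qquad u_1=e_1-e_4,\quad u_2=e_4-e_6,\qquad v_1=e_2-e_5,\quad v_2=e_5-e_7.
$$
The form is non--degenerate on $F_1$ and on $F_2$, so $\alpha_1$ and $\alpha_2$ are traceless. Moreover,
$$
\langle h,u_1\rangle=\langle h,v_1\rangle=\langle u_2,v_2\rangle=1,\qquad\langle h,u_2\rangle=\langle h,v_2\rangle=0.
$$
Pairing with $h$ shows that $\alpha_1$ and $\alpha_2$ are triangular, with eigenvalue $-\alpha_0$ on the quotients by $u_2$ and $v_2$. So $u_2$ and $v_2$ have eigenvalue $\alpha_0$, and $\langle u_2,v_2\rangle=1$ gives $\alpha_0=0$. Thus $\alpha u_1\in\CC u_2$ and $\alpha v_1\in\CC v_2$. Pairing these with $v_2$ and $u_2$ shows that both vanish.
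\end{proof}

\section{Proof of the main results and an open problem}

\begin{proof}[Proof of Theorems A and B]
Part (1) of Theorem A follows from Proposition \ref{P:sym} and (\ref{E:chain}). Part (2) is Theorem \ref{T:small}. For part (3) and Theorem B, let $n\ge6$. There are three cases.

If $c,d\ge3$, both statements follow from Theorem \ref{T:generic}.

If $\min(c,d)=2$, then $n\ge7$ is odd. By Proposition \ref{P:cusp}(2), $X$ is isomorphic to the variety for $\{c,d\}=\{\frac{n-1}2,\frac{n+1}2\}$. This isomorphism commutes with $\pr$ and preserves $g_2$, $g_3$ and stabilizers. By Proposition \ref{P:sym} it matches the two nodal solutions. So this case reduces to the previous one.

If $\min(c,d)=1$, apply Propositions \ref{P:conics}, \ref{P:words} and \ref{P:criterion}.

In every case $a,b\ge3$, so the number of parameters is $ab+1\ge3n-8$.
\end{proof}

\noindent
\textbf{Problem}. Let $n\in\{6,7\}$ and $d=1$. Is every rational point of $X$ a degeneration of $\rrat$? Proposition \ref{P:criterion} cannot give a counterexample. Indeed, $\pr(X^1)$ lies in $\wedge^2B\otimes S^2A^*$, whose dimension is less than $n^2-ab$ whenever $a+b=n\le7$.

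\end{document}
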